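\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the polynomial resistance bound]
{A short proof of the polynomial resistance bound for one-dimensional critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Fan and Huang proved that in critical long-range percolation on $\Z$, for every value of the parameter $\beta>0$, the point-to-box and box-to-box effective resistances grow at least polynomially with high probability. We give a short, self-contained proof that uses only first moments. Cutting a path at its successive exits from suitable intervals gives a linear recursive inequality for the mean effective conductance, and one induction solves it. The resulting exponent is explicit, and is of order $1/\beta$ for large $\beta$.
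\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$. Critical long-range percolation (LRP) on $\Z$ is the random graph in which distinct vertices $i,j$ are joined, independently of all other pairs, with probability $p_{ij}$, where $p_{ij}=1$ if $|i-j|=1$ and
\begin{equation}\label{LRP}
p_{ij}=1-\exp\left\{-\beta\int_i^{i+1}\int_j^{j+1}\frac{\dd u\,\dd v}{|u-v|^2}\right\}\qquad\text{if }|i-j|>1.
\end{equation}
We write $i\sim j$ when the edge $\langle i,j\rangle$ is present, and $\mathcal E_{I\times J}$ for the set of present edges between $I$ and $J$.

Give every edge conductance one. A flow is an antisymmetric function $f$ on $\Z^2$ with $f_{ij}=0$ unless $i\sim j$. Put $f_{(i)}=\sum_j f_{ij}$. For disjoint finite sets $J_1,J_2$, a unit flow from $J_1$ to $J_2$ is a flow with $\sum_{i\in J_1}f_{(i)}=1$ and with $f_{(j)}=0$ for $j\notin J_1\cup J_2$. Disjoint sets $I_1,I_2\subset\Z$ have effective resistance
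\begin{equation}\label{def-R}
R(I_1,I_2)=\inf\Big\{\frac12\sum_{i\sim j}f_{ij}^2:\ f\text{ is a unit flow from a finite }J_1\subset I_1\text{ to a finite }J_2\subset I_2\Big\},
\end{equation}
the sum being over ordered pairs.

The purpose of this paper is to give a simple proof of the following theorem of Ding, Fan and Huang \cite[Theorem 1.1]{DFH24}.

\begin{theorem}\label{mr}
Let $\beta>0$. There is $\delta=\delta(\beta)>0$, and for each $\varepsilon\in(0,1/2]$ there is $c=c(\beta,\varepsilon)>0$, such that every $N\ge1$ satisfies
\begin{equation}\label{point}
\Prob\left[R(0,[-N,N]^c)\ge cN^\delta\right]\ge1-\varepsilon
\end{equation}
and
\begin{equation}\label{box}
\Prob\left[R([-N,N],[-2N,2N]^c)\ge cN^\delta\ \middle|\ \mathcal E_{[-N,N]\times[-2N,2N]^c}=\varnothing\right]\ge1-\varepsilon.
\end{equation}
\end{theorem}

With $b=\max\{1,2\beta\}$, the proof gives the values
\begin{equation}\label{constants}
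\delta=\frac1{6000\,b}\qquad\text{and}\qquad c=\frac{\varepsilon\delta}{512\,b^2}.
\end{equation}
The numerical constants have not been optimised.

\subsection{Related work}

Berger \cite{B02} showed that the graph is recurrent, so that $R(0,[-N,N]^c)\to\infty$, and Misumi \cite{M08} bounded the box-to-box resistance below by a constant. For $\beta<1$ one obtains polynomial growth by counting cut-edges. The result for all $\beta$ is due to \cite{DFH24}. The proof there finds many separating intervals by a comparison with the firework process and a large deviation bound. It then splits a flow according to its entry points, and derives a recursion for the quantiles of an auxiliary resistance.

The same authors later proved that both resistances in Theorem \ref{mr} have the order of a common power of $N$ \cite{DFH25}; see \cite{FHK26} for an application to the random walk. B\"aumler and Hutchcroft \cite{BH26}, working with vertex extremal length, found a soft argument for the existence of a resistance exponent in a large class of self-similar graphs that includes LRP. Both \cite{DFH25} and \cite{BH26} refer to \cite{DFH24} for the positivity of the exponent.

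We use no result from these papers, but several ideas below are borrowed. From \cite{DFH24} comes the principle that a current arriving along a long edge must pay for leaving the neighbourhood of the endpoint, and that this yields a recursion over scales. The description of resistance by edge weights and path lengths is Duffin's extremal length \cite{D62}. Combining local weights by taking their maximum, as in Lemma \ref{glue}, is a standard device for proving submultiplicativity of combinatorial modulus; see Bourdon and Kleiner \cite[Proposition 3.6]{BK13}, and \cite{CP13} for related arguments. Our contribution is the choice of subpaths and coefficients in Proposition \ref{recursion}, which closes the recursion at the level of expectations.

\subsection{Outline of the proof of Theorem \ref{mr}}

Let $g(r)$ be the mean effective conductance from a vertex to the set of vertices at distance at least $r$ from it. The main step is to show that $g(r)\le 48b\,r^{-\alpha}$ for a small $\alpha>0$. An upper bound on a conductance amounts to a choice of edge weights, of small square sum, under which all crossing paths are long.

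Follow a path from outside $(-N,N)$ to the origin, and mark its first step. After a marked step $(x,y)$, wait until the path leaves the interval around $y$ of radius $r=\frac12\min\{|x-y|,|y|\}$, and mark the step by which it leaves. We measure the intervening piece with the optimal weight for leaving that interval, multiplied by an upper bound for the decrease of the function $|\cdot|^\alpha$. These decreases add up to at least $N^\alpha$.

Three observations complete the argument. First, the pieces are edge-disjoint, so we may take the maximum of all the local weights, and overlaps between the intervals cost nothing. Second, the piece that follows $(x,y)$ avoids the edge $\langle x,y\rangle$, so by independence its local weight has mean cost at most $p_{xy}g(r)$. Third, increments of $|\cdot|^\alpha$ carry a factor $\alpha$, which gets squared, whereas summing over all scales loses only a factor $1/\alpha$. The recursion is therefore a contraction once $\alpha b$ is small.

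Section \ref{sect-paths} collects the facts about weights, and Section \ref{sect-g} carries out this argument. In Section \ref{sect-proof} we bound the box-to-box conductance by a sum over the edges that leave $[-N,N]$, and conclude with Markov's inequality.

\bigskip
\noindent{\bf Notational conventions.}
Intervals of vertices are intersected with $\Z$, and $B(y,r)=\{z\in\Z:|z-y|<r\}$ for real $r>0$. A path is a finite self-avoiding path in the LRP graph with at least one edge. Throughout, $b=\max\{1,2\beta\}$. When $|i-j|=d\ge2$, the integral in \eqref{LRP} equals $\log\frac{d^2}{d^2-1}\le 2d^{-2}$. Hence
\begin{equation}\label{p-bound}
p_{xy}\le b|x-y|^{-2}\qquad\text{for all }x\ne y.
\end{equation}
In particular all degrees are almost surely finite, and we work on this event.

\section{Families of paths and associated estimates}\label{sect-paths}

\begin{definition}
Let $\Gamma$ be a finite family of paths. A function $\rho\ge0$ on the edges is \emph{admissible} for $\Gamma$ if $\sum_{e\in\gamma}\rho(e)\ge1$ for all $\gamma\in\Gamma$. The \emph{modulus} of $\Gamma$ is
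\[
\Mod\Gamma=\min\Big\{\sum_e\rho(e)^2:\ \rho\text{ is admissible for }\Gamma\Big\}.
\]
\end{definition}

The minimum is attained because only finitely many edges matter. Passing to a subfamily cannot increase the modulus.

For finite sets $I\subset D\subset\Z$, let $\Gamma(I,D)$ be the family of paths that start in $I$ and end at their first vertex outside $D$. It is finite, since degrees are finite. Its modulus is the effective conductance between $I$ and $D^c$ \cite{D62}. We need only the easy half of this identity.

\begin{lemma}\label{dual}
For nonempty finite sets $I\subset D$, we have $1/R(I,D^c)\le\Mod\Gamma(I,D)$.
\end{lemma}

\begin{proof}
Let $\rho$ be admissible, and put $h(v)=\max\{0,1-\operatorname{dist}_\rho(I,v)\}$, where $\operatorname{dist}_\rho$ is the shortest-path distance with edge lengths $\rho$. Then $h=1$ on $I$, $h=0$ outside $D$, and $|h(i)-h(j)|\le\rho(\langle i,j\rangle)$ whenever $i\sim j$. For any unit flow $f$ from a subset of $I$ to a finite subset of $D^c$, antisymmetry and the Cauchy--Schwarz inequality give
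\[
1=\sum_ih(i)f_{(i)}=\frac12\sum_{i\sim j}(h(i)-h(j))f_{ij}\le\Big(\sum_e\rho(e)^2\Big)^{1/2}\Big(\frac12\sum_{i\sim j}f_{ij}^2\Big)^{1/2}.
\]
The sums involving $h$ have finitely many nonzero terms. Now optimise over $\rho$ and $f$.
\end{proof}

\begin{lemma}\label{glue}
Let $\Gamma$ and $\Gamma_i$, with $i$ in a finite index set, be finite families of paths. Let $a_i\ge0$ and $L>0$. Suppose that each $\gamma\in\Gamma$ contains edge-disjoint subpaths $\gamma_1\in\Gamma_{i_1},\dots,\gamma_k\in\Gamma_{i_k}$, traversed in either direction, with $a_{i_1}+\dots+a_{i_k}\ge L$. Then
\[
L^2\Mod\Gamma\le\sum_ia_i^2\Mod\Gamma_i.
\]
\end{lemma}

\begin{proof}
Let $\rho_i$ attain $\Mod\Gamma_i$, and put $\rho=\max_ia_i\rho_i$. The subpath $\gamma_j$ has $\rho$-length at least $a_{i_j}$. By edge-disjointness, $\rho/L$ is admissible for $\Gamma$. It remains to sum the inequality $\rho(e)^2\le\sum_ia_i^2\rho_i(e)^2$ over $e$.
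\end{proof}

We now introduce the local families to which Lemma \ref{glue} will be applied. For $r>0$, set
\[
g(r)=\E\big[\Mod\Gamma(\{0\},B(0,r))\big].
\]
For $x\ne y$, let $\Gamma_{xy}(r)$ consist of the paths in $\Gamma(\{y\},B(y,r))$ that do not use the edge $\langle x,y\rangle$. This family is determined by the other edges, so it is independent of the event $\{x\sim y\}$. Monotonicity of the modulus and translation invariance give
\begin{equation}\label{indep}
\E\big[\one_{\{x\sim y\}}\Mod\Gamma_{xy}(r)\big]\le p_{xy}\,g(r).
\end{equation}
It is convenient to allow $r=0$. We put $g(0)=1$ and, when $x\sim y$, let $\Gamma_{xy}(0)$ consist of the one-edge path $(x,y)$. This family has modulus $1$, so \eqref{indep} holds for $r=0$ too.

\section{The estimate of the mean conductance $g$}\label{sect-g}

This section is devoted to the following bound.

\begin{theorem}\label{g-thm}
Let $\alpha=1/(3000\,b)$. Then $g(r)\le48b\,r^{-\alpha}$ for all $r>0$.
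\end{theorem}

\subsection{A recursive formula for $g$}

Let $\alpha\in(0,1/4]$. For distinct $x,y\in\Z$, define
\begin{equation}\label{def-ra}
r_{xy}=\tfrac12\min\{|x-y|,|y|\}\qquad\text{and}\qquad a_{xy}=(|y|+|x-y|)^\alpha-(|y|-r_{xy})^\alpha.
\end{equation}
In particular, $r_{x0}=0$ and $a_{x0}=|x|^\alpha$. For $y\ne0$, the triangle inequality gives
\begin{equation}\label{drop}
a_{xy}\ge|x|^\alpha-|z|^\alpha\qquad\text{for all }z\in B(y,r_{xy}).
\end{equation}

\begin{proposition}\label{recursion}
For every integer $N\ge1$,
\begin{equation}\label{rec}
N^{2\alpha}g(N)\le4\sum_{|y|<N}\ \sum_{x\ne y}p_{xy}\,a_{xy}^2\,g(r_{xy}).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma_{xy}=\Gamma_{xy}(r_{xy})$. Take a path in $\Gamma(\{0\},B(0,N))$ and traverse it backwards, so that it ends at $0$. Let $(x_1,y_1)$ be its first step. Then $|x_1|\ge N$, and all its other vertices lie in $B(0,N)$.

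Suppose that the step $(x_j,y_j)$ has been defined and that $y_j\ne0$. The interval $B(y_j,r_{x_jy_j})$ contains $y_j$ but not $0$, so the path leaves it after visiting $y_j$. Let $(x_{j+1},y_{j+1})$ be the first step by which it does so (possibly $x_{j+1}=y_j$), and let $\gamma_j$ be the subpath from $y_j$ to $y_{j+1}$. By self-avoidance $\gamma_j$ does not use $\langle x_j,y_j\rangle$, and so $\gamma_j\in\Gamma_{x_jy_j}$.

The procedure stops at some $k\ge1$ with $y_k=0$. Let $\gamma_k\in\Gamma_{x_k0}$ be the final step $(x_k,0)$. Since $x_{j+1}\in B(y_j,r_{x_jy_j})$ for $j<k$, it follows from \eqref{drop} that
\[
\sum_{j=1}^ka_{x_jy_j}\ge\sum_{j=1}^{k-1}\big(|x_j|^\alpha-|x_{j+1}|^\alpha\big)+|x_k|^\alpha=|x_1|^\alpha\ge N^\alpha.
\]
The subpaths $\gamma_1,\dots,\gamma_{k-1}$ are edge-disjoint. Either their coefficients add up to at least $N^\alpha/2$, or the single subpath $\gamma_k$ has coefficient at least $N^\alpha/2$. Thus Lemma \ref{glue} applies with $L=N^\alpha/2$, the indices being the ordered pairs $(x,y)$ with $|y|<N$ and $x\sim y$. It gives
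\[
N^{2\alpha}\Mod\Gamma(\{0\},B(0,N))\le4\sum_{|y|<N}\ \sum_{x\ne y}a_{xy}^2\,\one_{\{x\sim y\}}\Mod\Gamma_{xy}.
\]
Take expectations and use \eqref{indep}.
\end{proof}

\subsection{Proof of Theorem \ref{g-thm}}

To solve the recursion we need one elementary sum.

\begin{lemma}\label{sum}
For $\alpha\in(0,1/4]$ and $y\ne0$,
\[
\sum_{x\ne y}p_{xy}\,a_{xy}^2\,r_{xy}^{-\alpha}\le160\,b\,\alpha^2|y|^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
Write $m=|y|$ and $d=|x-y|$. If $d\le m$, then $r_{xy}=d/2$, and the mean value theorem gives $a_{xy}\le\alpha(m/2)^{\alpha-1}\cdot3d/2$. Hence
\[
d^{-2}a_{xy}^2r_{xy}^{-\alpha}\le9\alpha^2m^{2\alpha-2}d^{-\alpha}.
\]
If $d>m$, then $r_{xy}=m/2$ and
\[
a_{xy}\le(2d)^\alpha-(m/2)^\alpha=(m/2)^\alpha\int_1^{4d/m}\alpha t^{\alpha-1}\,\dd t\le4\alpha(m/2)^\alpha(4d/m)^{1/4},
\]
because $t^{\alpha-1}\le t^{-3/4}$ for $t\ge1$. Hence
\[
d^{-2}a_{xy}^2r_{xy}^{-\alpha}\le32\alpha^2m^{\alpha-1/2}d^{-3/2}.
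\]
Now $\sum_{d=1}^md^{-\alpha}\le\frac43m^{1-\alpha}$ and $\sum_{d>m}d^{-3/2}\le2m^{-1/2}$, and each $d$ arises from two values of $x$. By \eqref{p-bound}, the sum in the lemma is at most $2b(12+64)\alpha^2m^{\alpha-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{g-thm}]
Put $A=48b$. Since $g(r)=g(\lceil r\rceil)$, it is enough to prove $g(N)\le AN^{-\alpha}$ for integers $N\ge1$. Assume this for all positive integers smaller than $N$; for $N=1$ nothing is assumed. Then $g(r_{xy})\le Ar_{xy}^{-\alpha}$ whenever $0<|y|<N$, because $1\le\lceil r_{xy}\rceil\le|y|$.

The terms of the double sum in \eqref{rec} with $y=0$ add up to at most $2b\sum_{d\ge1}d^{2\alpha-2}\le6b$. We bound the others by Lemma \ref{sum}, and use $\sum_{m=1}^{N-1}m^{\alpha-1}\le N^\alpha/\alpha$. This yields
\[
N^{2\alpha}g(N)\le24b+8A\sum_{m=1}^{N-1}160\,b\,\alpha^2m^{\alpha-1}\le\frac A2+1280\,b\,\alpha\,AN^\alpha\le AN^\alpha,
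\]
since $1280\,b\,\alpha\le1/2$. This closes the induction.
\end{proof}

\section{Proof of Theorem \ref{mr}}\label{sect-proof}

Let $\alpha=1/(3000\,b)$, and take $\delta=\alpha/2$ and $c$ as in \eqref{constants}. Fix $N\ge1$ and put $n=\lfloor N\rfloor$.

\begin{proof}[Proof of \eqref{point} in Theorem \ref{mr}]
We have $[-N,N]=B(0,n+1)$. By Lemma \ref{dual} and Theorem \ref{g-thm},
\[
\E\big[1/R(0,[-N,N]^c)\big]\le g(n+1)\le48b\,N^{-\alpha}.
\]
By Markov's inequality, the probability that $R(0,[-N,N]^c)<cN^\delta$ is at most $48bc\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of \eqref{box} in Theorem \ref{mr}]
Put $I=[-N,N]=[-n,n]$ and $D=[-2N,2N]=[-n-w,n+w]$, where $w=\lfloor2N\rfloor-n\ge n\ge N/2$. Let $H$ be the event $\{\mathcal E_{I\times D^c}=\varnothing\}$. Let $\Gamma'$ consist of the paths in $\Gamma(I,D)$ that use no edge between $I$ and $D^c$. Then $\Gamma'$ is independent of $H$, and it equals $\Gamma(I,D)$ on $H$. Lemma \ref{dual} therefore gives
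\begin{equation}\label{cond}
\E\big[1/R(I,D^c)\mid H\big]\le\E[\Mod\Gamma'].
\end{equation}

For $y\in D\setminus I$, let $s_y=n+w+1-|y|$, so that $B(y,s_y)\subset D$. A path in $\Gamma'$ steps from its last vertex $x$ in $I$ to some $y\in D\setminus I$. Afterwards it leaves $B(y,s_y)$, so it contains a member of $\Gamma_{xy}(s_y)$. Apply Lemma \ref{glue}, with $L$ and all coefficients equal to $1$, and then \eqref{indep}. We obtain
\[
\E[\Mod\Gamma']\le\sum_{y\in D\setminus I}\ \sum_{x\in I}p_{xy}\,g(s_y)\le192\,b^2\sum_{k=1}^w\frac1k\,(w+1-k)^{-\alpha}.
\]
The second inequality uses Theorem \ref{g-thm}, and the bound $\sum_{x\in I}p_{xy}\le b\sum_{d\ge k}d^{-2}\le2b/k$ for the two vertices $y$ with $|y|=n+k$.

In the last sum one factor decreases in $k$ and the other increases. By Chebyshev's sum inequality, that sum is at most
\[
\frac1w\Big(\sum_{k=1}^w\frac1k\Big)\Big(\sum_{k=1}^wk^{-\alpha}\Big)\le\frac43(1+\log w)\,w^{-\alpha}\le\frac4{3\delta}\,w^{-\delta},
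\]
where we used $w^\delta\ge1+\delta\log w\ge\delta(1+\log w)$. Since $w\ge N/2$, we conclude from \eqref{cond} that
\[
\E\big[1/R(I,D^c)\mid H\big]\le512\,b^2\delta^{-1}N^{-\delta}.
\]
Markov's inequality now gives $\Prob[R(I,D^c)<cN^\delta\mid H]\le512\,b^2\delta^{-1}c=\varepsilon$.
\end{proof}

\end{document}
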